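# Survival and reaction times of interacting Brownian molecules near reactive boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ Brownian molecules in one dimension that can react with each other and with the boundaries at finite rates. We obtain their survival probability exactly for every $N$, time and initial configuration, both between two reactive boundaries and on the half-line. This determines the mean absorption time, the distribution of the maximum displacement, and the joint law of the boundary and encounter reaction times. Two unlike molecules lead to diffusion in a reactive wedge. For every opening angle we prove the long-time survival law with an explicit amplitude, which settles an open question and a conjecture of Grebenkov. Finally, we show that for large $N$ the survival probability on the half-line decays as $e^{-\kappa N^{5/3}}$, with explicit $\kappa$. Given survival, every tagged molecule then follows a radial Kepler orbit on the scale $N^{1/3}$.

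## I. Introduction

Molecules in a cell or a narrow pore find their reaction partners by diffusion. A contact seldom leads to a reaction at once, and a molecule may return many times to a membrane, or to another molecule, before anything happens. Reactive (Robin) boundary conditions describe such imperfect contacts.

Pal, Pérez Castillo and Kundu [1] studied a single molecule with reactive boundaries and computed its survival probability, maximum displacement and reaction (local) time. They proposed two extensions: non-uniform geometries, and a tagged molecule among others with reactive crossing conditions. The single-molecule theory has since been developed for general domains through the boundary local time [2]. For a wedge, the survival exponent was conjectured in [3]. Grebenkov [4] derived the amplitude by formal matching for the angles $\pi/n$, conjectured its apex value for other angles, and posed the convergence as an open question.

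Molecules with reactive encounters form a repulsive Lieb–Liniger gas in imaginary time. Its eigenfunctions are known [5–8], and they have been used to compute reunion probabilities [9]. Survival also requires an integration over all final positions. Barraquand and Le Doussal [10] did this for the attractive gas on the half-line, with all particles starting at the wall.

In this paper we take up both extensions, and our results fall into three parts. First, we extend the survival formulas of [1] to any number of interacting molecules with arbitrary starting points. Second, we prove the predictions of [3,4] for the survival probability at all angles, allowing different reactivities on the two sides. Third, we determine the motion of all tagged molecules, the maximum displacement and the reaction time profile for large $N$.

Section II defines the model. Sections III A and III B contain the first part, Sec. III C the second, and Sec. III D the third. We conclude in Sec. IV, and two derivations are placed in the Appendix.

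## II. Definitions and notation

We set the diffusion constant to one. Let $X_1,\dots,X_N$ be independent Brownian motions with generator $d^2/dx^2$, reflected at the ends of $[0,L]$. Their ranked positions $Y_1\ge\dots\ge Y_N$ describe molecules that cannot pass each other, and $Y_j$ is the $j$-th tagged molecule. The reaction times at the origin and at encounters are

$$
\ell_0=\lim_{\varepsilon\to0}\frac1\varepsilon\sum_i\int_0^t\mathbf 1_{\{X_i<\varepsilon\}}ds,\qquad
\ell_c=\lim_{\varepsilon\to0}\frac1\varepsilon\sum_{i<j}\int_0^t\mathbf 1_{\{|X_i-X_j|<\varepsilon\}}ds,
$$

and $\ell_L$ is defined like $\ell_0$. Given reactivities $a,b,c>0$, the first reaction (absorption) occurs when $A_t=a\ell_0+b\ell_L+c\ell_c$ exceeds an independent unit exponential variable. The survival probability from $x_1\ge\dots\ge x_N$ is therefore

$$
S_L(x,t)=E_x\,e^{-A_t}.
$$

We omit the subscript $L$ on the half-line. By Tanaka's formula, the associated diffusion equation has the boundary conditions

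$$
(\partial_j-\partial_{j+1})u=cu\ \ (x_j=x_{j+1}),\qquad \partial_Nu=au\ \ (x_N=0),\qquad -\partial_1u=bu\ \ (x_1=L).\tag{1}
$$

The model of [1] is $N=1$, with $\alpha_0=a$ and $\alpha_L=-b$.

We write $\hat P$ and $\hat E$ for probability and expectation conditioned on survival until $t$. The joint law of the reaction times follows from

$$
\hat E\,e^{-p\ell_0-p'\ell_L-q\ell_c}=S_L^{\,a+p,\,b+p',\,c+q}\big/S_L^{\,a,b,c}.\tag{2}
$$

On the half-line, the maximum displacement $M=\max_{s\le t}Y_1(s)$ satisfies

$$
\hat P(M<L)=\lim_{b\to\infty}S_L(x,t)/S(x,t),\qquad L>x_1.\tag{3}
$$

The reaction time profile is $L_t(y)=\sum_i\int_0^t\delta(X_i(s)-y)\,ds$. The letter $C$ denotes constants that may change from line to line.

## III. Main results

### A. Survival probability, mean absorption time and maximum displacement

We begin by recalling the propagator. Let $W$ be the group of $2^NN!$ signed permutations. Let $\beta$ range over the vectors $e_j$, with $c_\beta=a$, and $e_i\pm e_j$ for $i<j$, with $c_\beta=c$. Put

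$$
\mathcal C(k)=\prod_\beta\Big(1+\frac{c_\beta}{i\beta\cdot k}\Big),\qquad \omega(k)=\frac1{\mathcal C(k)\mathcal C(-k)},
$$

$$
\varphi_k(x)=\frac1{|W|}\sum_{w\in W}\mathcal C(wk)e^{iwk\cdot x}
=\prod_\beta(c_\beta+\beta\cdot\nabla)\,\frac{\sum_w\det(w)\,e^{iwk\cdot x}}{|W|\prod_\beta i\beta\cdot k}.\tag{4}
$$

The alternating sum is divisible by the denominator. Hence $\varphi_k$ is entire and $W$-invariant in $k$, grows polynomially when $\operatorname{Im}k$ is bounded, and satisfies $\varphi_k(0)=1$.

For integers $n_1>\dots>n_N\ge1$, let $k=k(n)$ be the unique real solution of

$$
\Theta_j(k):=2Lk_j+2\arctan\frac{k_j}a+2\arctan\frac{k_j}b+2\sum_{i\ne j}\sum_\pm\arctan\frac{k_j\pm k_i}c=2\pi n_j.\tag{5}
$$

With $\Theta'$ the Jacobian matrix, the propagators of the ranked positions are

$$
G_L=|W|^2\sum_n\frac{e^{-tk^2}\omega(k)\varphi_k(x)\varphi_k(y)}{\det\Theta'(k)},\qquad
G=|W|\int_{\mathbb R^N}\frac{dk}{(2\pi)^N}e^{-tk^2}\omega(k)\varphi_k(x)\varphi_k(y).\tag{6}
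$$

These expansions are known [5–9]; Appendix A verifies them in our normalization. We also use the rational identity of Le Doussal and Calabrese [11], as was done in [10]:

$$
\sum_{\pi\in\mathfrak S_N}\prod_{i<j}\Big(1-\frac c{z_{\pi i}-z_{\pi j}}\Big)\prod_{m=1}^N\frac1{z_{\pi1}+\dots+z_{\pi m}}
=\prod_j\frac1{z_j}\prod_{i<j}\Big(1+\frac c{z_i+z_j}\Big)=:P(z).\tag{7}
$$

*Half-line.* Set $z=-ik$ and

$$
B(z)=\prod_j\Big(1-\frac a{z_j}\Big)\prod_{i<j}\Big(1-\frac c{z_i+z_j}\Big),\qquad
\Delta(k)=\prod_{i<j}\frac{(k_i-k_j)^2}{(k_i-k_j)^2+c^2}.
$$

By $W$-invariance, we may replace $\varphi_k(y)$ in $G$ by the average of $\mathcal C(k)e^{ik\cdot y}$ over permutations alone. These terms share the factor $B(z)$, and $\omega B(z)=\Delta/B(-z)$.

Adding the same positive number to all $z_j$ leaves $\Delta$ unchanged and crosses no pole. The integral over $y_1>\dots>y_N>0$ then converges absolutely and produces the left side of (7). Since $P(z)/B(-z)=\prod_j(a+z_j)^{-1}$, moving the contour back gives

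$$
\boxed{S(x,t)=\int_{\mathbb R^N}\frac{dk}{\pi^N}\,e^{-tk^2}\,\varphi_k(x)\,\frac{\Delta(k)}{\prod_j(a-ik_j)}.}\tag{8}
$$

*Two boundaries.* Successive integration gives

$$
\int_{L>y_1>\dots>y_N>0}e^{-z\cdot y}dy=\sum_{m=0}^N\ \prod_{j\le m}\frac{-e^{-Lz_j}}{z_j+\dots+z_m}\ \prod_{j>m}\frac1{z_{m+1}+\dots+z_j}.
$$

Apply (7) to each of the two blocks, reversing the order and the signs in the first. With $z_j=-i\epsilon_jk_j$, this yields

$$
|W|\int\varphi_k\,dy=\sum_{\epsilon\in\{\pm1\}^N}\ \sum_{J\subset\{1,\dots,N\}}B(z)\,P(-z_J)\,P(z_{J^c})\prod_{i\in J}\Big[e^{-Lz_i}\prod_{j\notin J}\Big(1-\frac c{z_i-z_j}\Big)\Big].
$$

In every factor with an index in $J$, write $1+c/(iu)=\sqrt{c^2+u^2}\,e^{i\arctan(u/c)}/(iu)$, and likewise for $a$. The terms $\arctan[(\epsilon_ik_i-\epsilon_jk_j)/c]$ with $i,j\in J$ cancel in pairs when (5) is summed over $J$. The phases therefore add up to $\sum_{i\in J}\epsilon_i[\pi n_i-\arctan(k_i/b)]$.

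After multiplication by $\omega$, a pair inside $J^c$ leaves its factor of $\Delta(\epsilon k)$, and a pair inside $J$ leaves minus that factor. A mixed pair leaves a factor independent of $\epsilon$. The sum over signs thus splits into two copies of

$$
Q_a(k_1,\dots,k_m)=\sum_{\epsilon\in\{\pm1\}^m}\frac{\Delta(\epsilon k)}{\prod_j(a+i\epsilon_jk_j)},\qquad Q_a(\emptyset)=1,
$$

and $O(k):=|W|\,\omega\int\varphi_k\,dy$ becomes

$$
O=\sum_J(-1)^{\frac{|J|(|J|+1)}2+\sum_{i\in J}n_i}\,Q_b(k_J)\,Q_a(k_{J^c})\prod_{i\in J}\left[\sqrt{\frac{b^2+k_i^2}{a^2+k_i^2}}\ \prod_{j\notin J}\frac{k_j^2-k_i^2}{\prod_\pm\sqrt{c^2+(k_i\pm k_j)^2}}\right].
$$

We arrive at

$$
\boxed{S_L(x,t)=2^NN!\sum_{n_1>\dots>n_N\ge1}\frac{O(k)\,\varphi_k(x)}{\det\Theta'(k)}\,e^{-tk^2}.}\tag{9}
$$

For $N=1$, Eqs. (8) and (9) are the survival probabilities of [1]. At $x=0$, Eq. (8) is the repulsive counterpart of the formula in [10].

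The mean absorption time $\int_0^\infty S_L\,dt$ is obtained by dividing each term of (9) by $k^2$ and letting $t\downarrow0$. The distribution of the maximum follows from (3), (8) and (9). The limit $b\to\infty$ can be taken term by term, since $O$ stays bounded, $\det\Theta'\ge(2L)^N$, and $|Lk_j-\pi n_j|\le\pi N$.

### B. Reaction times at long observation times

Substitute $k\to k/\sqrt t$ in (8). Dominated convergence and Mehta's integral,

$$
\int e^{-k^2}\prod_{i<j}(k_i-k_j)^2\,dk=(2\pi)^{N/2}\,2^{-N^2/2}\prod_{j=1}^Nj!,
$$

give

$$
\lim_{t\to\infty}(2t)^{N^2/2}S(x,t)=\Big(\frac2\pi\Big)^{N/2}\frac{\prod_{j=1}^Nj!}{a^Nc^{N(N-1)}}\,\varphi_0(x).\tag{10}
$$

By (4), $\varphi_0$ is the polynomial $\prod_\beta(c_\beta+\beta\cdot\nabla)\prod_\beta\beta\cdot x$, normalized to one at the origin. The exponent agrees with that of perfectly reactive walkers near an absorbing wall [12].

For molecules released at the wall, (2) tends to $(1+p/a)^{-N}(1+q/c)^{-N(N-1)}$. Given survival, $\ell_0$ and $\ell_c$ therefore converge to independent Gamma variables, with shapes $N$ and $N(N-1)$ and rates $a$ and $c$.

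### C. Unlike molecules and the reactive wedge

Two molecules on the half-line with diffusion constants $D_1$ and $D_2$ become, after rescaling, one particle in a wedge of angle $\arctan\sqrt{D_1/D_2}$. The finite sum (4) is then unavailable in general.

We treat every wedge $0<\arg z<\alpha$ in the complex plane, with $0<\alpha<2\pi$ and reactivities $q_0,q_1>0$ on the sides $\arg z=0,\alpha$. Put $\nu=\pi/\alpha>1/2$ and $h(z)=\operatorname{Im}z^\nu$. In this subsection $X$ is normally reflected Brownian motion in the wedge, $A_t=q_0\ell_0+q_1\ell_1$, and $S=E_ze^{-A_t}$. The radius $|X|$ has the law of the modulus of a planar Brownian motion, so $X$ avoids the apex at positive times.

For perfectly absorbing sides, the survival probability $S^D$ obeys the classical estimates [13]

$$
S^D(z,t)\le C|z|^\nu t^{-\nu/2},\qquad t^{\nu/2}S^D(z,t)\to K_\nu h(z),\qquad K_\nu=\frac{2^{2-\nu}\,\Gamma(1+\nu/2)}{\pi\,\Gamma(1+\nu)}.\tag{11}
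$$

*The stationary profile.* We construct it by a contour method of the kind Peters used for sloping beaches [14]. For $-\alpha<\arg\zeta<0$, define, with principal logarithms,

$$
f(\zeta)=\exp\left\{\frac1\pi\int_0^\infty\left[\ln\Big(1-\frac{\zeta^\nu}{(q_0u)^\nu}\Big)+\ln\Big(1+\frac{\zeta^\nu}{(q_1u)^\nu}\Big)\right]\frac{du}{1+u^2}\right\}.
$$

This function extends continuously to the closed sector, where uniformly

$$
f=1+O(|\zeta|^{1/2})\quad(\zeta\to0),\qquad f=\frac{i\zeta^\nu}{(q_0q_1)^{\nu/2}}\big[1+O(|\zeta|^{-1/2})\big]\quad(\zeta\to\infty).\tag{12}
$$

For the first estimate, bound $(1+u^2)^{-1}$ by $u^{-1/2}$ and rescale $u$ by $|\zeta|$. The resulting integral converges because $\nu>1/2$. For the second, extract the large terms from the logarithms, use $\int_0^\infty\ln u\,du/(1+u^2)=0$, and substitute $u\to1/u$ in the remainder.

On the two edges of the sector, $\arg f$ equals $\arctan(|\zeta|/q_0)$ and $-\arctan(|\zeta|/q_1)$, respectively. Hence

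$$
(q_0-i\zeta)f\ \text{ is real on }\arg\zeta=0,\qquad (q_1+i\zeta e^{i\alpha})f\ \text{ is real on }\arg\zeta=-\alpha.\tag{13}
$$

Finitely many Schwarz reflections in these two rays continue $f$ to $-\alpha-3\pi/4<\arg\zeta<3\pi/4$ on the logarithmic surface. No pole arises, since each prefactor in (13) is nonzero up to an angle $3\pi/4$ beyond its ray. The reflections preserve (12).

For $z$ in the wedge, set

$$
U(z)=\Gamma(1+\nu)\operatorname{Im}\frac1{2\pi i}\int e^{\zeta z}\,\zeta^{-\nu-1}f(\zeta)\,d\zeta.\tag{14}
$$

The contour arrives along $\arg(\zeta z)=-5\pi/8$, passes counterclockwise around zero, and leaves along $\arg(\zeta z)=5\pi/8$. The function $U$ is harmonic.

Let $\partial_n$ be the inward derivative on side $j$. Applying $q_j-\partial_n$ inserts the corresponding prefactor of (13). In the variable $\zeta z$, the integrand is then real on the positive axis, because $e^{i\nu\alpha}=-1$. The contour is symmetric, so the imaginary part vanishes. Thus $U$ satisfies both reactive conditions.

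Inserting (12) into (14) and using Hankel's formula, we find

$$
U(z)=h(z)+O(|z|^{\nu-1/2})\quad(z\to\infty),\qquad U(z)\to\frac{\Gamma(1+\nu)}{(q_0q_1)^{\nu/2}}\quad(z\to0).\tag{15}
$$

Itô's formula now gives $E_z[e^{-A_s}U(X_s)]=U(z)$, including at the apex by continuity.

*Comparison with an absorbing wedge.* We use a shifted cone, a device familiar from [15]. Let $v$ lie on the bisector. For every $z$ in the closed wedge, the disc of radius $d=|v|\sin(\alpha/2)$ about $z+v$ lies in the wedge.

In that disc, $S^D$, extended by one to negative times, is a positive solution of the heat equation that does not increase in time. The interior gradient estimate and the parabolic Harnack inequality give

$$
|\nabla S^D(z+v,t)|\le\frac Cd\,S^D(z+v,t+d^2)\le\frac Cd\,S^D(z+v,t),
$$

with $C$ universal. Choose $d\ge C/\min(q_0,q_1)$. Then $e^{-A_s}S^D(X_s+v,t-s)$ is a supermartingale. Together with the trivial lower bound, this gives

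$$
S^D(z,t)\le S(z,t)\le S^D(z+v,t).\tag{16}
$$

In particular $S(z,s)=O(s^{-\nu/2})$.

*The limit.* Apply the Markov property at a fixed time $s$. By (11), (16) and dominated convergence, every limit point of $t^{\nu/2}S(z,t)/K_\nu$ lies between

$$
E_z[e^{-A_s}h(X_s)]\quad\text{and}\quad E_z[e^{-A_s}h(X_s+v)].\tag{17}
$$

Fix $p>\max(1,\nu)$ and let $m(s)=E_z[e^{-A_s}|X_s|^p]^{1/p}$. Minkowski's inequality and the Markov property give

$$
m(2s)\le m(s)+C\sqrt s\,S(z,s)^{1/p}.
$$

Hence $m(s)=O(s^{1/2-\nu/(2p)})$ along $s=2^j$. By Hölder's inequality,

$$
E_z[e^{-A_s}|X_s|^\nu]\le m(s)^\nu S(z,s)^{1-\nu/p}=O(1).
$$

Both $h$ and $h(\cdot+v)$ differ from $U$ by locally bounded functions that are $o(|z|^\nu)$. Since $S(z,s)\to0$, both expectations in (17) tend to $U(z)$. We conclude that, for every starting point in the closed wedge,

$$
\boxed{\lim_{t\to\infty}t^{\nu/2}S(z,t)=K_\nu U(z),\qquad S(0,t)\sim\frac{2^{2-\nu}\,\Gamma(1+\nu/2)}{\pi\,(q_0q_1t)^{\nu/2}}.}\tag{18}
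$$

The argument applies to any continuous harmonic function that obeys the reactive conditions and equals $h+o(|z|^\nu)$. So $U$ is the only such function.

For $q_0=q_1$, the first formula answers the open question of [4]. The connection coefficient defined there is $1/U(0)$ at $q_0=q_1=1$, so (15) proves the conjectured value $b_\nu=1/\Gamma(1+\nu)$. As in Sec. III B, the conditioned reaction times from the apex converge to independent Gamma variables, now with shape $\nu/2$ and rates $q_0,q_1$.

As a check, two identical molecules correspond to $\nu=4$, $q_0=a$ and $q_1=c/\sqrt2$. Equations (10) and (18), derived independently, both give $S(0,t)\sim1/(\pi a^2c^2t^2)$.

### D. Tagged molecules and the reaction time profile for large $N$

We return to identical molecules on the half-line. Fix $a,c,t$ and let $N\to\infty$, with any starting points satisfying $\max_ix_i=o(N^{1/3})$. Put $\sigma=N^{1/3}$ and $Z_i=X_i/\sigma$. Define $r(s)$ on $[0,t]$ by

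$$
r=R\sin^2\theta,\qquad s=\frac{2t}\pi(\theta-\sin\theta\cos\theta),\qquad 0\le\theta\le\frac\pi2,\qquad R=\Big(\frac{96\,ct^2}{\pi^2}\Big)^{1/3}.
$$

This is the radial Kepler orbit $\ddot r=-12c/r^2$ with $r(0)=0$ and $\dot r(t)=0$. Define also the probability density

$$
g(y,s)=\frac3{2r(s)}\Big(1-\frac{y^2}{r(s)^2}\Big)_+,\qquad y\ge0.
$$

The same parabolic flow occurs as a saddle point in the weak-noise theory of the KPZ equation [16]. We shall prove that it governs the surviving molecules. With $\|\cdot\|$ the $L^2$ norm in $(y,s)$, direct integration gives

$$
\int_0^t\frac{ds}r=\frac{2t}R,\qquad\int_0^t\dot r^2ds=\frac{24ct}R,\qquad\|g\|^2=\frac{12t}{5R}.
$$

Set $\kappa=18ct/(5R)$, and note that $N\sigma^2=N^{5/3}$.

#### 1. Survival probability

*Lower bound.* Write $X_i=|x_i+\sqrt2B_i|$ with standard Brownian motions $B_i$. Add $\sigma\zeta_ir(s)$ inside the modulus, where the $\zeta_i$ are independent with density $\frac34(1-\zeta^2)$ on $[-1,1]$. The Cameron–Martin formula and Jensen's inequality give

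$$
\ln S\ge-\frac{N\sigma^2}{20}\int_0^t\dot r^2ds-E\,A_t^{\rm shifted}.
$$

The shifted positions are independent. Convolution does not increase $L^2$ or supremum norms, so their densities satisfy $\int p_i^2\,dy\le\sigma^{-1}\int g^2dy$ and $p_i\le3/(2\sigma r)$. Fatou's lemma gives $E\ell_c\le N\sigma^2\|g\|^2$ and $E\ell_0\le3t\sigma^2/R$. Hence

$$
\ln S\ge-\kappa N^{5/3}-3atN^{2/3}/R.\tag{19}
$$

*Removing the contact interaction.* We spend a small part of the kinetic energy to smooth the interaction, in the spirit of Dyson [17]. Put $\varepsilon=N^{-1/6}$ and divide the half-line into boxes of length $\eta=N^{-1/2}$.

If a box contains points $x_1,\dots,x_n$, every $H^1$ function $\psi$ on it obeys

$$
\sup|\psi|\le\min_j|\psi(x_j)|+\Big(\eta\int|\psi'|^2\Big)^{1/2}.
$$

The Cauchy–Schwarz inequality then gives

$$
\varepsilon\int|\psi'|^2+c\sum_j|\psi(x_j)|^2\ge e(n)\int|\psi|^2,\qquad e(n)=\frac{cn/\eta}{1+cn\eta/\varepsilon}.
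$$

Apply this in each coordinate with the others frozen. As quadratic forms on $\mathbb R_+^N$ with reflecting boundaries,

$$
-\varepsilon\nabla^2+c\sum_{i\ne j}\delta(x_i-x_j)\ \ge\ V:=\sum_ie(n_i),
$$

where $n_i$ counts the other molecules in the box of molecule $i$. Thus the Feynman–Kac semigroup with weight $F=\exp[(\int V\,ds-c\ell_c)/\varepsilon]$ is an $L^2$ contraction.

Since $0\le V\le\varepsilon N^2$, the weight accumulated up to time $1/N$ is at most $e^N$. The free density at that time and the indicator of $[0,N]^N$ both have $L^2$ norm at most $e^{CN\ln N}$. Therefore $E[F;\max_iX_i(t)\le N]\le e^{CN\ln N}$. The excluded event has probability at most $e^{-N^2/C}$.

Write $e^{-c\ell_c}=F^\varepsilon e^{-\int V}$ and use Hölder's inequality and $V\ge0$. For every event $\mathcal E$,

$$
E[e^{-A_t};\mathcal E]\le e^{CN\ln N}\,E\big[e^{-\int_0^tV ds};\mathcal E\big]^{1-\varepsilon}+e^{-N^2/C}.\tag{20}
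$$

*Decoupling the molecules.* Let $\rho(y,s)$ be the histogram probability density of the $Z_i(s)$ on boxes of length $\eta/\sigma$. It equals $\varepsilon$ times the occupation number, so

$$
V=cN\sigma^2\int\frac{\rho\,(\rho-\varepsilon)_+}{1+c\varepsilon(\rho-\varepsilon)_+}\,dy.
$$

For fixed $K$, the integrand is at least $\rho\min(\rho,2K)-o(1)\rho$. For any number $\phi\le K$, this is at least $2\phi\rho-\phi^2-o(1)\rho$.

Take $\phi=g+\chi$, with $\chi(y,s)$ continuous and compactly supported. Use this bound on $[s_0,t]$, where $\phi$ is bounded and uniformly continuous, and use $V\ge0$ before $s_0$. We can then let $s_0\to0$, because $1/r$ is integrable. Uniformly over all paths,

$$
\int_0^tV ds\ge2c\sigma^2\sum_i\int_0^tg(Z_i,s)\,ds-cN\sigma^2\big[\|g\|^2+\|\chi\|^2-2D_\chi+o(1)\big],\tag{21}
$$

where

$$
D_\chi=\frac1N\sum_i\int_0^t\chi(Z_i,s)\,ds-\iint\chi g\,dy\,ds.
$$

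*The one-molecule problem.* By Schilder's theorem, $Z_i$ obeys a large deviation principle with speed $\sigma^2$ and rate $\frac14\int\dot z^2$ on nonnegative paths from zero. This is uniform in $i$, since the scaled starting points tend uniformly to zero.

Write a path of finite action as $z=r\xi$. Then

$$
\dot z^2=r^2\dot\xi^2+\frac d{ds}(r\dot r\xi^2)-r\ddot r\xi^2.
$$

The boundary term vanishes at $t$ because $\dot r(t)=0$. It vanishes at zero because $z^2=o(s)$ and $\dot r/r=O(1/s)$. The Kepler equation now yields

$$
\int_0^t\Big[\frac{\dot z^2}4+2c\,g(z,s)\Big]ds=\frac{6ct}R+\int_0^t\Big[\frac{r^2\dot\xi^2}4+\frac{3c}r(\xi^2-1)_+\Big]ds.\tag{22}
$$

The minimum is $6ct/R$. It is attained exactly on the set $\mathcal K$ of paths $\xi r(s)$ with constant $\xi\in[0,1]$.

Take $\chi=0$ in (21). The resulting bound in (20) factorizes over the molecules, and Varadhan's lemma gives the rate $6ct/R-c\|g\|^2=\kappa$. This matches (19), so

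$$
\boxed{\lim_{N\to\infty}\frac{\ln S}{N^{5/3}}=-\kappa=-\frac35\Big(\frac{3\pi}2\Big)^{2/3}(c^2t)^{1/3}.}\tag{23}
$$

The power $5/3$ is also known for the matrix integral $\int e^{-tk^2}\Delta(k)\,dk$ of Hoppe and of Kazakov, Kostov and Nekrasov [18]. That integral lacks the complex wall factors of (8).

#### 2. Trajectories, maximum and profile

Dividing (20) by the lower bound (19) gives two statements in $\hat P$-probability.

(i) *For every $\chi$, $D_\chi\to0$.* On $\{\pm D_\chi\ge\delta\}$, use (21) with $\chi$ replaced by $\pm\delta\chi/\|\chi\|^2$. The rate increases by $c\delta^2/\|\chi\|^2$.

(ii) *For every $\delta>0$, only $o(N)$ paths $Z_i$ lie at uniform distance at least $\delta$ from $\mathcal K$.* The functional (22) has compact level sets, so on such paths it exceeds its minimum by some $d>0$. Having $\gamma N$ such paths increases the rate by at least $\gamma d$, while there are at most $2^N$ ways to choose them.

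By (ii), all but $o(N)$ molecules follow paths $\xi^{(i)}r(s)+o(1)$. Apply (i) to $\chi=\chi_1(s)\chi_2(y/r(s))$, with $\chi_1$ vanishing near zero. It shows that the empirical law of the $\xi^{(i)}$ tends to $\frac32(1-\xi^2)\,d\xi$ on $[0,1]$. Its distribution function is strictly increasing there, so the quantiles converge uniformly.

Define $\xi_j\in[0,1]$ by $(3\xi_j-\xi_j^3)/2=1-j/N$. For every $\gamma>0$, we obtain $Y_j/\sigma-\xi_jr\to0$ uniformly in time and in $j\ge\gamma N$.

A few molecules could still escape without affecting these estimates. Appendix B excludes this by proving $\sup_s(Y_1/\sigma-r)_+\to0$. The ordering of the $Y_j$ then covers the remaining ranks. Thus, in $\hat P$-probability,

$$
\boxed{\max_{1\le j\le N}\ \sup_{0\le s\le t}\Big|\frac{Y_j(s)}{N^{1/3}}-\xi_j\,r(s)\Big|\to0,\qquad \frac M{N^{1/3}}\to\Big(\frac{96\,ct^2}{\pi^2}\Big)^{1/3}.}\tag{24}
$$

Finally, (i) with $\chi$ independent of time identifies the scaled reaction time profile with $\int_0^tg\,ds$. Integrating in the variable $\theta$ gives

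$$
\frac{L_t(N^{1/3}Ru)}{N^{2/3}}\ \longrightarrow\ \frac{6t}{\pi R}\Big[\arccos\sqrt u-\frac{1+2u}3\sqrt{u(1-u)}\Big]\mathbf 1_{\{0\le u\le1\}}.\tag{25}
$$

The convergence is weak convergence of measures in $u$, in $\hat P$-probability. None of the limits (23)–(25) depends on the wall reactivity $a$.

## IV. Conclusions and outlook

We have extended the exact survival formulas of [1] to any number of molecules with reactive encounters, and have proved the long-time survival law in every reactive wedge. We have also answered the tagged-molecule question of [1] for large $N$ on the half-line. Conditioning on survival spreads the molecules over a distance of order $(Nct^2)^{1/3}$, and on this scale their trajectories are deterministic.

Several questions remain open. We have not determined the fluctuations around (24), or whether (25) holds pointwise at the wall. The finite-$N$ law of the reaction time at an interior point, and the amplitudes for three or more unlike molecules near a wall, also require further work.

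## V. Appendix

### A. Verification of the propagators

Pairing the terms of (4) related by reflection in a wall verifies (1). At $x_1=L$ this uses $e^{i\Theta_j}=1$. It remains to check the initial condition.

The map $\Theta$ is the gradient of a $W$-invariant function with Hessian at least $2L$. It is therefore a $W$-equivariant diffeomorphism. Since $\omega$ vanishes when some $\beta\cdot k=0$, the sum in (6) extends to $n\in\mathbb Z^N$ with a factor $1/|W|$.

Put $\varrho_c(u)=(u-ic)/(u+ic)$ and $v=wy+2Lm$. For interior $x,y$, Poisson summation and $W$-invariance give

$$
G_L=\sum_{w\in W}\sum_{m\in\mathbb Z^N}\int\frac{dk}{(2\pi)^N}\,e^{-tk^2+ik\cdot(v-x)}\prod_\beta\varrho_{c_\beta}(\beta\cdot k)^{\lfloor\beta\cdot v/2L\rfloor}\prod_j\varrho_b(k_j)^{m_j}.
$$

Shift $k$ by $i(v-x)/2t$. Since $0<\beta\cdot x<2L$ and $0<x_j<L$, each nonzero exponent has the same sign as the imaginary shift of its argument. No pole is crossed, and every factor in the two products has modulus at most one.

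Each term is thus bounded by the free Gaussian kernel at $v-x$, and the term $v=y$ equals that kernel. Consequently $\int|G_L|\,dy\le1$, and $G_L\to\delta(x-y)$ as $t\to0$, locally uniformly for interior $x$. Itô's formula identifies $G_L$ with the propagator. For $G$ the same proof applies with $m=0$, the exponent being $-1$ if $\beta\cdot wy<0$ and zero otherwise.

### B. The outermost molecule

We resample part of one path while holding the others fixed, as in the Gibbs arguments of [19]. Fix $\delta>0$ and an affine function $\lambda\ge r+2\delta$ on $[0,t]$. We show that the following events have vanishing $\hat P$-probability:

- (a) Some $Z_i$ exceeds $\lambda+\delta$ and later returns to $\lambda$.
- (b) For constant $\lambda$, some $Z_i$ exceeds $\lambda+\delta$ and does not return.

This suffices. Constant $\lambda$ gives $M/\sigma\le R+o(1)$, which forces a return for every admissible $\lambda$. Since $r$ is continuous and concave, finitely many admissible functions have their minimum below $r+3\delta$. Hence $Y_1/\sigma\le r+4\delta$ with probability tending to one.

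Take a time grid of step $t/N^2$. The unconditioned probability that some $Z_i-\lambda$ oscillates by more than $\delta/4$ in one step is at most $e^{-N^{8/3}/C}$. By (19), this is negligible under $\hat P$ as well.

Outside this event, (a) or (b) provides grid times $u<v$ between which $Z_i\ge\lambda$ and $Z_i$ somewhere exceeds $\lambda+\delta$. Moreover, $Z_i-\lambda\le\delta/4$ at $u$. The same holds at $v$ in case (a), while $v=t$ in case (b). By (ii), for any fixed $\gamma>0$ we may assume that at most $\gamma N$ of the other paths ever exceed $r+\delta$.

Fix $i,u,v$. Condition on the other paths and on the unreflected path of molecule $i$ outside $(u,v)$, leaving its endpoint free in case (b). By symmetry, take the unreflected path to be positive on the excursion.

Before weighting by survival, this scaled path is an affine function between $\lambda$ and $\lambda+\delta/4$, plus a noise $w$. Here $w$ is $\sqrt2/\sigma$ times a Brownian bridge in case (a), or a Brownian motion in case (b). Let $A'$ be the contribution of molecule $i$ to $A_t$ during $[u,v]$. The conditional $\hat P$-probability of the excursion is at most

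$$
\frac{P(\sup w>3\delta/4)}{E\,e^{-A'}}\le\frac{e^{-\sigma^2\delta^2/(8t)}}{E\,e^{-A'}}.\tag{26}
$$

To bound the denominator, add $\zeta\psi(s)$ to the path, where $\psi(s)=\min(s-u,v-s)^{2/3}$ and $\zeta$ is uniform on $[0,\gamma^{1/3}]$. Restrict the noise to the symmetric event $\sup|w|\le\delta/2$, which has probability at least $1/2$ for large $N$. The shifted path stays above $r+5\delta/4$. It therefore avoids the wall and meets at most $\gamma N$ molecules.

Given $w$, its unscaled position has density at most $1/(\sigma\gamma^{1/3}\psi)$. By Fatou's lemma, the mean of $A'$ is at most

$$
2c\,\gamma N\int_u^v\frac{ds}{\sigma\gamma^{1/3}\psi(s)}\le C\gamma^{2/3}\sigma^2.
$$

The quadratic Cameron–Martin cost is at most $\frac14\sigma^2\gamma^{2/3}\int\dot\psi^2\le C\gamma^{2/3}\sigma^2$. The linear term has mean zero by symmetry. Jensen's inequality gives

$$
E\,e^{-A'}\ge\tfrac12\,e^{-C\gamma^{2/3}\sigma^2},
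$$

with $C$ depending only on $c$ and $t$. For small enough $\gamma$, (26) is at most $2e^{-\delta^2N^{2/3}/(16t)}$. Summing over the $O(N^5)$ choices of $i,u,v$ completes the proof.
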